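\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathsf{b}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\mer}{\mathfrak{m}}
\newcommand{\lon}{\mathfrak{l}}

\title[The Teichm\"uller TQFT volume conjecture for twist knots]{A short proof of the Teichm\"uller TQFT volume conjecture for twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Aribi, Gu\'eritaud and Piguet-Nakazawa proved the Andersen--Kashaev volume conjecture for all hyperbolic twist knots. We give a short proof of their theorem, for the same triangulations, which treats odd and even twist knots together.

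The triangulations are recognised from their fundamental groups. Their hyperbolic shapes are written down from one root of a combination of two Chebyshev polynomials, and a continuity argument shows that these shapes are positively oriented. One linear identity then gives both partition functions and the critical point, and the asymptotics follow by dominated convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume conjecture of Kashaev and Murakami--Murakami \cite{Ka,MM} predicts that the volume of a hyperbolic knot can be read in the growth of its colored Jones polynomials. Andersen and Kashaev \cite{AK} formulated an analogue for their Teichm\"uller TQFT, in which finite sums are replaced by integrals of Faddeev's quantum dilogarithm, and growth by decay.

\begin{conj}[\cite{AK}; see Conjecture \ref{conj:precise}]
The Teichm\"uller TQFT partition functions of a hyperbolic knot are governed by one function $J(\hbar,x)$, and $|J(\hbar,0)|$ decays exponentially as $\hbar\to0^+$, at a rate given by the volume of the knot complement.
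\end{conj}

Andersen and Kashaev settled the knots $4_1$ and $5_2$. The first infinite family in $S^3$, that of the twist knots $K_n$ with $n+2\geqslant4$ crossings, is due to Ben Aribi, Gu\'eritaud and Piguet-Nakazawa \cite{BGP}. Ben Aribi and Wong \cite{BW} later proved the statements concerning ideal triangulations for every geometric triangulation with a combinatorial property called FAMED. That result has been applied to many knots \cite{BGW} and generalised \cite{Wong}, and the FAMED property is studied further in \cite{Kam}. These general theorems take a suitable triangulation and its hyperbolic shapes as input, and \cite{BW} leaves H-triangulations aside. For twist knots, the complete statement therefore still relies on the constructions of \cite{BGP}.

The purpose of this paper is to prove that complete statement by a much shorter route. The four theorems below are those of \cite{BGP}. We take the gluing tables of the triangulations from that paper, as a definition, but we use none of its results and none from \cite{BW,BGW,Wong,Kam}.

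\medskip
The first theorem is topological.

\begin{theorem}\label{thm:trig}
Let $n\geqslant2$. The complex $X_n$ of Section \ref{sub:table} is an ordered ideal triangulation of $S^3\setminus K_n$ with $\lfloor\frac{n+4}{2}\rfloor$ tetrahedra. The complex $Y_n$, which has one more tetrahedron $Z$, is a one-vertex H-triangulation of $(S^3,K_n)$, and the knot has a single preimage, which is an edge of $Z$.
\end{theorem}

In \cite{BGP} the triangulations are built from a knot diagram through a sequence of polyhedral decompositions, once for each parity of $n$. Here we read a presentation of the fundamental group from the table and apply Mostow--Prasad rigidity. Hyperbolicity is supplied by the second theorem.

\begin{theorem}\label{thm:geom}
For $n\geqslant2$, the ideal triangulation $X_n$ is geometric.
\end{theorem}

The proof in \cite{BGP} maximises the volume over angle structures and excludes each possible degeneration; for even $n$ this needs a further perturbation argument. We solve the gluing equations instead. For both parities they come down to
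\[
P_{n+1}(\xi)=i\,P_n(\xi),\qquad\text{where }P_j(2\cos\phi)=\frac{\sin j\phi}{\sin\phi}.
\]
Solving gluing equations by a recursion is a familiar idea; see \cite{CMY,CKK} for twist knots and \cite{Ch} for two-bridge links. The difficulty is to find a root for which all the shapes have positive imaginary part. Lemma \ref{lem:root}, the main new step of this paper, does so in a few lines.

\begin{theorem}\label{thm:part}
For $n\geqslant2$, parts (1) and (2) of Conjecture \ref{conj:precise} hold for $X_n$, $Y_n$ and the function $J_{X_n}$ given by \eqref{eq:J}.
\end{theorem}

We use face variables as coordinates, so that no matrix has to be inverted. The extra tetrahedron of $Y_n$ simply sets one of these coordinates to zero.

\begin{theorem}\label{thm:vol}
For $n\geqslant 2$ there is a constant $C_n>0$ such that
\[
|J_{X_n}(\hbar,0)|\sim C_n\exp\Big(-\frac{\Vol(S^3\setminus K_n)}{2\pi\hbar}\Big)\qquad(\hbar\to0^+).
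\]
In particular $2\pi\hbar\log|J_{X_n}(\hbar,0)|\to-\Vol(S^3\setminus K_n)$.
\end{theorem}

The limit is the main theorem of \cite{BGP}, and asymptotics of this finer kind were obtained in \cite{BW}. Like these papers, we integrate on the contour given by the complete structure, where the real part of the potential is concave. Their error estimates and the saddle point theorem are replaced by one observation. A formula of Woronowicz \cite{Wor,GK} expresses $\log\Phi_\B$ as an average of classical dilogarithms, so that Taylor's formula gives an estimate valid on a whole horizontal line.

\medskip
Section \ref{sec:prelim} fixes notation and lists the classical results we use. Section \ref{sec:trig} contains the combinatorics of the triangulations, and Section \ref{sec:geom} proves Theorems \ref{thm:geom} and \ref{thm:trig}, in this order. Sections \ref{sec:X} and \ref{sec:Y} prove Theorem \ref{thm:part}, and Section \ref{sec:vol} proves Theorem \ref{thm:vol}.

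\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Triangulations and angle structures}

Each tetrahedron $T$ has vertices $0,1,2,3$ and a sign $\varepsilon(T)=\pm1$. Its face opposite to $j$ is $x_j(T)$, and faces are glued in pairs by the maps that preserve the order of the vertices. The signs define an orientation if $(-1)^j\varepsilon(T)$ takes opposite values on any two glued faces. We write $T[ij]$ for an edge of $T$, and $T[i]$ for the triangle of the vertex link at the vertex $i$. An \emph{H-triangulation} of a knot in a closed manifold is a triangulation in which the knot is one edge.

A \emph{shape structure} $\alpha\in\mathcal S_X$ on a triangulation $X$ gives to each $T$ three positive angles of sum $\pi$:
\[
a_T\text{ on the edges }01,23,\qquad b_T\text{ on }02,13,\qquad c_T\text{ on }03,12.
\]
The \emph{weight} $\omega_{X,\alpha}$ of an edge is the sum of the angles around it. If all weights are $2\pi$, then $\alpha$ is an \emph{angle structure}, and we write $\alpha\in\mathcal A_X$. A \emph{complex angle structure} is a solution in complex numbers of the same linear equations. We set
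\[
\gamma(\alpha)=(\gamma_T)_T,\qquad \gamma_T=\varepsilon(T)(a_T-\pi).
\]

Consider an oriented normal curve in the vertex link. When it enters $T[i]$ through $x_j(T)$ and leaves through $x_k(T)$, it cuts off the corner on the edge $T[il]$, where $\{i,j,k,l\}=\{0,1,2,3\}$. The \emph{holonomy} $H$ of the curve is the sum of the angles at these corners, counted positively on the left and negatively on the right. In terms of labels, the sign is $\varepsilon(T)\operatorname{sgn}(i,j,k,l)$.

\subsection{Thurston's gluing equations}\label{sub:thurston}

For $\Im z>0$ put $z'=1/(1-z)$ and $z''=1-1/z$, so that $zz'z''=-1$. In a tetrahedron of shape $z$, the numbers $z,z',z''$ sit at the places of $a,c,b$ if $\varepsilon(T)=1$, and of $a,b,c$ if $\varepsilon(T)=-1$. Given shapes $z_T$, applying $-i\Log$ to all these numbers produces complex angles $\hat\alpha=(\hat a_T,\hat b_T,\hat c_T)_T$.

Suppose that $X$ is oriented and has one vertex, with torus link. Suppose also that $\hat\alpha$ is a complex angle structure whose holonomy vanishes on two curves generating the homology of the link. Then the ideal tetrahedra of shapes $z_T$ form a complete hyperbolic structure on the complement of the vertex \cite{Th,NZ}, and $X$ is called \emph{geometric}. The volume is $\sum_TD(z_T)$, where
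\[
D(z)=\Im\Li(z)+\arg(1-z)\log|z|=-D(1/z).
\]

\subsection{Twist knots and rigidity}\label{sub:knots}

For $n\geqslant2$, the knot $K_n$ is hyperbolic \cite{Me}. Up to mirror image it is the knot $J(2,2k_n)$ of Hoste and Shanahan, where $k_n=(n+1)/2$ for odd $n$ and $k_n=-n/2$ for even $n$. By \cite{HS}, its group is
\begin{equation}\label{eq:group}
\langle r,s\mid s\kappa^{k_n}=\kappa^{k_n}r\rangle,\qquad\kappa=sr^{-1}s^{-1}r,
\end{equation}
and $r,s$ are meridians. We shall also use two classical theorems.
\begin{itemize}
\item (Mostow--Prasad \cite{Pr}) An isomorphism between the fundamental groups of two complete hyperbolic $3$-manifolds of finite volume is induced, up to conjugation, by an isometry.
\item (Casler \cite{Ca}, see also \cite[Chapter 1]{Ma}) Two compact connected $3$-manifolds with non-empty boundary are homeomorphic if they have homeomorphic special spines. The dual $2$-skeleton of an ideal triangulation is such a spine.
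\end{itemize}

\subsection{Classical and quantum dilogarithms}

For $|\Im y|<\pi$ let $L(y)=\Li(-e^y)$. Then $L'(y)=-\Log(1+e^y)$ and $L''(y)=-1/(1+e^{-y})$, and $L''$ is bounded on every closed substrip. Moreover
\begin{equation}\label{eq:L}
\frac{-i}{2\pi}L(y)=\int_{\R+i}\frac{e^{-iyv/\pi}}{4v^2\sinh v}\,dv,
\end{equation}
as one sees by summing residues for $\Re y<0$ and continuing analytically.

Given $\hbar>0$, choose $\B$ with $\Re\B>0$ and $\B+\B^{-1}=1/\sqrt\hbar$. For small $\hbar$ we take $\B\in(0,1)$. For $|\Im z|<1/(2\sqrt\hbar)$, Faddeev's quantum dilogarithm is defined by
\begin{equation}\label{eq:Phi}
\log\Phi_\B(z)=\int_{\R+i\eta}\frac{e^{-2izw}}{4w\sinh(\B w)\sinh(w/\B)}\,dw\qquad(\eta>0\text{ small}).
\end{equation}
It satisfies $\overline{\Phi_\B(z)}=1/\Phi_\B(\bar z)$ and $\Phi_\B(z)\Phi_\B(-z)=e^{i\pi z^2+i\pi(\B^2+\B^{-2})/12}$; see \cite[Appendix A]{AK}. To a tetrahedron with positive angles we attach the function
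\[
\psi_T(t)=e^{c_Tt/\sqrt\hbar}\;\Phi_\B\Big(t+\frac{i\gamma_T}{2\pi\sqrt\hbar}\Big)^{-\varepsilon(T)}\qquad(t\in\R).
\]
By \eqref{eq:Phi}, $\log\Phi_\B$ is bounded on the left half of each closed substrip. The inversion formula takes care of the right half, and we get
\begin{equation}\label{eq:decay}
|\psi_T(t)|\leqslant C\,e^{-\min(b_T,c_T)|t|/\sqrt\hbar}.
\end{equation}
For fixed $\hbar$, the constant $C$ is locally uniform in the angles.

\subsection{The Teichm\"uller TQFT}

Attach a real variable $t_T$ to each tetrahedron and a real variable to each face, denoted by the same letter as the face. The \emph{kinematical kernel} and the \emph{partition function} are, as in \cite{AK,BGP},
\begin{align*}
\mathcal K_X(t)&=\int\prod_Te^{2\pi i\varepsilon(T)x_0(T)t_T}\,\delta\big(x_0(T)-x_1(T)+x_2(T)\big)\,\delta\big(x_2(T)-x_3(T)+t_T\big),\\
\mathcal Z_\hbar(X,\alpha)&=\int\mathcal K_X(t)\prod_T\psi_T(t_T)\,dt,
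\end{align*}
where the first integral is over the face variables. Reversing all signs conjugates $\mathcal Z_\hbar$, so we need not distinguish a knot from its mirror image. Here is the conjecture for knots in $S^3$, in the form given to it in \cite{BGP}.

\begin{conj}\label{conj:precise}
A hyperbolic knot $K\subset S^3$ admits an ideal triangulation $X$ of its complement, a one-vertex H-triangulation $Y$ in which $K$ has a single preimage, lying in a tetrahedron $Z$, and a function $J_X$, with the following properties.
\begin{enumerate}
\item There are linear combinations $\mu,\lambda$ of angles, equal to the holonomies of a meridian and of a preferred longitude, such that for all $\hbar>0$ and $\alpha\in\mathcal A_X$,
\[
|\mathcal Z_\hbar(X,\alpha)|=\bigg|\int_{\R+\frac{i\mu(\alpha)}{2\pi\sqrt\hbar}}J_X(\hbar,x)\,e^{\frac{x\lambda(\alpha)}{2\sqrt\hbar}}\,dx\bigg|.
\]
\item Let $\tau$ be a shape structure on $Y$, except that the angles of $Z$ may vanish. If $\tau$ has weight $0$ on $K$ and $2\pi$ on the other edges, then for all $\hbar>0$,
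\[
\lim_{\mathcal S_Y\ni\alpha\to\tau}\bigg|\Phi_\B\Big(\frac{\pi-\omega_{Y,\alpha}(K)}{2\pi i\sqrt\hbar}\Big)\mathcal Z_\hbar(Y,\alpha)\bigg|=|J_X(\hbar,0)|.
\]
\item $\lim_{\hbar\to0^+}2\pi\hbar\log|J_X(\hbar,0)|=-\Vol(S^3\setminus K)$.
\end{enumerate}
\end{conj}

\section{The triangulations}\label{sec:trig}

From now on $n\geqslant2$ is fixed, and
\[
p=\lfloor n/2\rfloor-1,\qquad\sigma=(-1)^n.
\]

\subsection{The gluing table}\label{sub:table}

The triangulation $Y_n$ of \cite{BGP} has tetrahedra $T_1,\dots,T_p,U,V,W,Z$. The table lists their faces $(x_0,x_1,x_2,x_3)$, with the convention $f_0=e_1$.
\[
\begin{array}{c|c|c|c}
&\text{sign}&n\text{ odd}&n\text{ even}\\\hline
T_k&+1&(e_k,e_{k+1},f_k,f_{k-1})&(e_k,e_{k+1},f_k,f_{k-1})\\
U&\sigma&(r,v,s,g)&(r,v,s',g)\\
V&-1&(g,s',f_p,u)&(s,g,f_p,u)\\
W&-1&(u,r,v,e_{p+1})&(u,v,r,e_{p+1})\\
Z&+1&(m,m,s,s')&(m,m,s,s')
\end{array}
\]
To obtain $X_n$, delete $Z$ and put $s'=s$. In both complexes the signs define an orientation.

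In $X_n$, the five gluings $r,v,s,g,u$ among $U,V,W$ do not depend on the parity, up to labels. The even ones are obtained from the odd ones by the following substitution:
\begin{equation}\label{eq:relabel}
\text{exchange the labels $0,1$ in $V$ and the labels $1,2$ in $W$.}
\end{equation}
It exchanges $b_V$ with $c_V$, and $a_W$ with $b_W$. We write all walks in $U,V,W$ with the labels of the odd case; for even $n$, apply \eqref{eq:relabel}.

\subsection{Edges and vertices}\label{sub:edges}

We turn around the edges of $X_n$, and record on arrows the faces that we cross. The eighteen edges of $U,V,W$ form one cycle and three paths:
\begin{align*}
\eta_*&:\ V[12]\ar{u}W[23]\ar{r}U[23]\ar{v}W[13]\ar{u}V[02]\ar{s}U[01]\ar{g}V[12],\\
\Gamma_0&:\ V[01]\ar{u}W[12],\\
\Gamma_1&:\ V[13]\ar{g}U[02]\ar{v}W[01],\\
\Gamma_2&:\ V[03]\ar{s}U[03]\ar{v}W[03]\ar{r}U[13]\ar{s}V[23]\ar{g}U[12]\ar{r}W[02].
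\end{align*}
Put $(\Gamma_+,\Gamma_-)=(\Gamma_1,\Gamma_2)$ for odd $n$ and $(\Gamma_+,\Gamma_-)=(\Gamma_2,\Gamma_1)$ for even $n$. With the true labels, $\Gamma_+$ always runs from $V[13]$ to $W[01]$, and $\Gamma_-$ from $V[03]$ to $W[02]$. For $p\geqslant1$, the remaining cycles are
\begin{align*}
\eta_0&:\ \Gamma_0\ar{e_{p+1}}T_p[23]\ar{e_p}\cdots\ar{e_2}T_1[23]\ar{e_1}T_1[12]\ar{e_1}T_1[01]\ar{f_1}\cdots\ar{f_{p-1}}T_p[01]\ar{f_p},\\
\eta_k&:\ T_{k+1}[12]\ar{e_{k+1}}T_k[02]\ar{f_{k-1}}T_{k-1}[03]\ar{e_k}T_k[13]\ar{f_k}\qquad(1\leqslant k\leqslant p),\\
\eta_{p+1}&:\ \Gamma_-\ar{e_{p+1}}T_p[03]\ar{f_p}.
\end{align*}
In $\eta_p$, the term $T_{p+1}[12]$ stands for $\Gamma_+$. In $\eta_1$, the term $T_0[03]$ is absent and the face $f_0=e_1$ is crossed once. For $p=0$, the face $e_1$ joins $\Gamma_0$ and $\Gamma_+$ into a cycle $\eta_0$, and closes $\Gamma_-$ into a cycle $\eta_1$. In all cases $X_n$ has $p+3$ edges.

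Write $a_k,b_k,c_k$ for the angles of $T_k$, and set $c_0=0$. The weights of $\eta_*,\eta_0,\eta_k,\eta_{p+1}$ show that every real or complex angle structure satisfies
\begin{align}
c_W-a_U&=a_U-a_V,\label{eq:Estar}\\
c_1+2(a_1+\dots+a_p+a_U)&=2\pi&&(\text{if }p\geqslant1),\label{eq:E0}\\
c_{k-1}-2c_k+c_{k+1}&=2a_k&&(1\leqslant k<p),\label{eq:Ek}\\
c_p+c_V+b_W+\sigma b_U&=(1+\sigma)\pi.\label{eq:Ep}
\end{align}
Here \eqref{eq:Estar} has been used to simplify \eqref{eq:E0}, and also \eqref{eq:Ep} for odd $n$.

Passing to $Y_n$ affects only the crossings of $s$. The cycle $\eta_*$ acquires $Z[01]$. The edge $Z[23]$ is a cycle by itself, which we call $K$. The cycle containing $\Gamma_2$ splits in two, each part acquiring the angles $b_Z+c_Z$. One of the parts is
\[
\eta_d:\ U[03]\ar{v}W[03]\ar{r}U[13]\longrightarrow Z\ar{m}Z\longrightarrow U[03].
\]
So $Y_n$ has $p+5$ edges.

\begin{lemma}\label{lem:vertex}
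Each of $X_n$ and $Y_n$ has one vertex. Its link is a torus in $X_n$ and a sphere in $Y_n$.
\end{lemma}

\begin{proof}
In both complexes $U[01]=U[23]$ and $U[03]=U[13]$ as oriented edges, so the four vertices of $U$ coincide. In the list $U,W,V,Z,T_p,\dots,T_1$, every tetrahedron after $U$ has two faces glued to earlier ones. Hence there is one vertex. With $N$ tetrahedra and $E$ edges, its link is an oriented surface of Euler characteristic $2E-6N+4N=2(E-N)$. This is $0$ for $X_n$ and $2$ for $Y_n$.
\end{proof}

Let $M$ be the manifold obtained from $X_n$ by deleting the vertex.

\subsection{The fundamental group}

The dual spine of $X_n$ has an edge for each face and a disc for each of the cycles above. Orient $s,g$ from $V$ to $U$, then $r,v$ from $U$ to $W$, and $u$ from $V$ to $W$. For $1\leqslant k\leqslant p$, let $e_k$ and $f_k$ leave $T_k$ through $x_0(T_k)$ and $x_2(T_k)$. Let $e_{p+1}$ leave $W$. We collapse the maximal tree formed by $f_1,\dots,f_p,g,v$.

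\begin{lemma}\label{lem:group}
The group $\pi_1(M)$ has the presentation \eqref{eq:group}, where $r,s$ are the dual edges of the same name.
\end{lemma}

\begin{proof}
The paths $\Gamma_0,\Gamma_1,\Gamma_2$ spell the words $u$, $1$, $\kappa$, and the cycle $\eta_*$ gives $su=ur$. For $p\geqslant1$ the other cycles give
\[
\Gamma_-e_{p+1}=1,\qquad e_1=\dots=e_p=\Gamma_+e_{p+1},\qquad u\,e_{p+1}e_p\cdots e_2\,e_1^2=1.
\]
For $p=0$ they give $\Gamma_-e_1=1$ and $ue_1\Gamma_+e_1=1$. In either case, eliminating the $e_k$ leaves the relation $u\,\Gamma_-^{-1}(\Gamma_+\Gamma_-^{-1})^{p+1}=1$. It says $u=\kappa^{p+2}$ for odd $n$ and $u=\kappa^{-p-1}$ for even $n$, that is, $u=\kappa^{k_n}$.
\end{proof}

\subsection{Two curves on the cusp}

Define
\begin{equation}\label{eq:mulambda}
\mu=a_U-a_V,\qquad\lambda=2(c_V-b_W)-(2+4\sigma)\mu.
\end{equation}

\begin{lemma}\label{lem:cusp}
There are normal curves $\mer,\lon_0$ forming a basis of the homology of the vertex link of $X_n$, such that $\mer$ represents $s\in\pi_1(M)$ and $\lon_0$ is null-homologous in $M$. For every real or complex angle structure, $H(\mer)=-\sigma\mu$ and $H(\lon_0)=\lambda$.
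\end{lemma}

\begin{proof}
We use the following curves, adapted from the cusp pictures of \cite{BGP}:
\begin{align*}
\mer&:\ V[2]\ar{s}U[1]\ar{g}V[2],\\
\lon&:\ V[2]\ar{u}W[3]\ar{v}U[3]\ar{s}V[3]\ar{g}U[2]\ar{v}W[1]\ar{u}V[0]\ar{s}U[0]\ar{v}W[0]\ar{r}U[1]\ar{g}V[2].
\end{align*}
The triangles $U[1]$ and $V[2]$ form an annulus with core $\mer$, which $\lon$ crosses once. Hence $\mer,\lon$ are a basis. They spell $s$ and $us^{-1}u^{-1}sr^{-1}$, so their classes in $H_1(M)$ are opposite. Let $\lon_0$ be $\lon$ with one turn around $\mer$ inserted at $V[2]$. Then $\mer,\lon_0$ are a basis, $\lon_0$ is null-homologous in $M$, and $H(\lon_0)=H(\lon)+H(\mer)$.

For odd $n$ we read $H(\mer)=\mu$ and, starting from $V[2]$,
\[
H(\lon)=c_V-b_W+c_U-a_V+b_U-b_W-b_V+c_U+c_W-c_U=2(c_V-b_W)+\mu,
\]
by \eqref{eq:Estar}. Thus $H(\lon_0)=\lambda$. For even $n$, the substitution \eqref{eq:relabel} and the change of $\varepsilon(U)$ reverse all the signs. So $H(\mer)=-\mu$ and $H(\lon_0)=2(a_W-b_V-\mu)$. This is again $\lambda$, because $a_W-b_V=c_V-b_W-2\mu$ by \eqref{eq:Estar}.
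\end{proof}

\section{Geometricity}\label{sec:geom}

\subsection{A root of a Chebyshev combination}

Let $P_0=0$, $P_1=1$ and $P_{j+1}=\xi P_j-P_{j-1}$, so that $P_2=\xi$ and $P_j(2\cos\phi)=\sin j\phi/\sin\phi$. These polynomials satisfy the standard identities
\begin{gather}
P_j^2-\xi P_jP_{j+1}+P_{j+1}^2=1,\qquad P_j^2-P_{j-2}P_{j+2}=\xi^2,\label{eq:cassini}\\
\Im\big(P_{j+1}\overline{P_j}\big)=\Im\xi\cdot\big(|P_1|^2+\dots+|P_j|^2\big).\label{eq:CD}
\end{gather}
The last one is the Christoffel--Darboux formula. It follows by induction, on multiplying the recursion by $\overline{P_j}$.

\begin{lemma}\label{lem:root}
There is a number $\xi$ with $\Im\xi>0$ at which
\[
P_{n+1}=iP_n,\qquad P_n^2=i/\xi,\qquad 0<\arg P_2<\dots<\arg P_n<\pi/4.
\]
\end{lemma}

\begin{proof}
For $h\in[0,1]$ the polynomial $P_{n+1}-ihP_n$ is monic of degree $n$. We can therefore choose a root $\xi=\xi(h)$ depending continuously on $h$, with $\xi(0)=2\cos\frac{\pi}{n+1}$. At this root, \eqref{eq:cassini} gives
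\[
P_n^2\,(1-h^2-ih\xi)=1.
\]
In particular $P_n\neq0$, and \eqref{eq:CD} with $j=n$ shows that $\Im\xi>0$ for $h>0$. Hence $1-h^2-ih\xi$ has positive real part for all $h\in[0,1]$, and so does $P_n^2$.

For $1\leqslant j<n$, the ratio $P_{j+1}/P_j$ is positive at $h=0$. By \eqref{eq:CD} it lies in the upper half-plane for $h>0$. The sum $\varphi(h)$ of the arguments of these ratios is thus a continuous determination of $\arg P_n$, with $\varphi(0)=0$. Since $\cos2\varphi(h)>0$ throughout, $\varphi$ never reaches $\pi/4$. Take $h=1$.
\end{proof}

\subsection{The shapes}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
Take $\xi$ as in Lemma \ref{lem:root} and put $w_k=P_{2k+2}/\xi$. These numbers are non-zero by \eqref{eq:CD}. We have $w_0=1$, and $w_k^2-w_{k-1}w_{k+1}=1$ by \eqref{eq:cassini}. Define shapes by
\begin{equation}\label{eq:shapes}
z_k'=w_k^2\quad(1\leqslant k\leqslant p),\qquad z_U=z_V=z:=(1-\sigma i\xi)^{-\sigma},\qquad z_W=z'.
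\end{equation}
Since $2p+2\leqslant n$, the lemma gives $0<\arg w_k<\pi/4$ for $1\leqslant k\leqslant p$. It also gives $\Re\xi>0$, so $\Im z>0$. All the shapes therefore lie in the upper half-plane.

We claim that the product of the shape parameters around each edge is $1$. Along $\eta_*$ it is $(zz'z'')^2=1$. Along $\Gamma_0$ it is $z^2$. Along $\Gamma_1$ it is $z'^3$ for odd $n$ and $z''^3$ for even $n$. The lemma and the recursion give:
\[
\begin{array}{llll}
n\text{ odd:}&(w_p,w_{p+1})=(\xi-i,\ i)\,P_n/\xi,&w_p/w_{p+1}=-z,&z'^3=(i/\xi)^3=w_{p+1}^2,\\[3pt]
n\text{ even:}&(w_p,w_{p+1})=(1,\ i\xi-1)\,P_n/\xi,&w_p/w_{p+1}=-z,&z''^3=(i\xi)^3=w_p^{-2}.
\end{array}
\]
The product of all eighteen parameters of $U,V,W$ is $1$, which determines the product along $\Gamma_2$. So for both parities the products along $\Gamma_0,\Gamma_+,\Gamma_-$ are
\[
w_p^2/w_{p+1}^2,\qquad w_{p+1}^2,\qquad w_p^{-2}.
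\]
This proves the claim for $p=0$. For $p\geqslant1$ we have $z_k=w_{k-1}w_{k+1}/w_k^2$ and $z_k''=-1/(w_{k-1}w_{k+1})$. Hence, with $z_0'=1$,
\[
z_1'(z_1\cdots z_p)^2=w_{p+1}^2/w_p^2,\qquad z_{k-1}'(z_k'')^2=w_{k+1}^{-2},\qquad z_p'=w_p^2,
\]
and the claim follows for $\eta_0$, $\eta_k$ and $\eta_{p+1}$ respectively.

By the claim, the weight of the complex angles $\hat\alpha$ on each edge is a positive multiple of $2\pi$. There are $p+3$ edges and the weights add up to $2\pi(p+3)$, so each equals $2\pi$. Finally $\hat a_U=\hat a_V$, and $\hat c_V=\hat b_W=-i\Log z''$. Therefore
\begin{equation}\label{eq:complete}
\mu(\hat\alpha)=\lambda(\hat\alpha)=0.
\end{equation}
By Lemma \ref{lem:cusp} and Section \ref{sub:thurston}, the shapes define a complete hyperbolic structure on $M$.
\end{proof}

We write $\alpha^0=\Re\hat\alpha$. This is an angle structure with $\mu(\alpha^0)=\lambda(\alpha^0)=0$.

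\subsection{Recognising the knot}\label{sub:recognise}

\begin{proof}[Proof of Theorem \ref{thm:trig}]
By Lemma \ref{lem:group} and Mostow--Prasad rigidity, there is an isometry $M\to S^3\setminus K_n$ taking $s$ to the conjugacy class of a meridian. In a hyperbolic knot group, two elements of the peripheral subgroup that are conjugate are equal: the conjugating element fixes their parabolic fixed point, so it is peripheral. Hence $\mer$ is a meridian on the cusp torus, and $\lon_0$ is a preferred longitude.

By Lemma \ref{lem:vertex}, $Y_n$ is a closed manifold in which $K$ is a knot. The disc dual to $K$ is bounded by the dual edge $m$, so $m$ is a meridian of $K$. The relation at $\eta_d$ shows that $m^{\pm1}$ is conjugate to the loop $vr^{-1}$ in the exterior $E$ of $K$.

Removing this open disc from the dual $2$-skeleton of $Y_n$ leaves a spine of $E$. In that spine the edge $m$ meets just two discs, once each, namely those dual to the two parts of the split cycle. Erase $m$, merge these two discs, and merge $s,s'$ into one edge. This undoes the changes described in Section \ref{sub:edges}, so the spine is homeomorphic to the dual spine of $X_n$.

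By Casler's theorem the interior of $E$ is homeomorphic to $M$, hence hyperbolic. By Lemma \ref{lem:group} its group is \eqref{eq:group}, and the meridian of $K$ is conjugate to $r^{\pm1}$. As above, rigidity gives a homeomorphism from $E$ to the exterior of $K_n$ that matches the meridians. It extends to a homeomorphism of pairs $(Y_n,K)\to(S^3,K_n)$.
\end{proof}

\section{Partition function for the ideal triangulations}\label{sec:X}

On the space $\R^{p+3}$ of tetrahedron variables, we introduce coordinates $(f_0,\dots,f_p,t_W,u)$ by the unimodular substitution
\begin{equation}\label{eq:coords}
t_k=f_{k-1}-f_k,\qquad t_U=\sigma f_p,\qquad t_V=u-f_p.
\end{equation}
We regard the coordinates as linear forms on $\C^{p+3}$, and define
\begin{align*}
q&=\sum_{j<p}f_j^2+\frac{1+\sigma}{2}f_p^2-f_pt_W+u(f_p-t_W-\sigma u),\\
\mathcal W&=-2\pi\sum_{j<p}(p-j)f_j-(2+\sigma)\pi f_p+\pi t_W-\pi u.
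\end{align*}

\begin{lemma}\label{lem:kernel}
We have $\mathcal K_{X_n}(t)=e^{2\pi iq(t)}$. On the support of the delta functions, the face variables $f_j,u$ are the coordinates \eqref{eq:coords}, and $s=\sigma u$.
\end{lemma}

\begin{proof}
The delta functions impose the equations
\[
\begin{array}{lll}
T_k:&e_{k+1}=e_k+f_k,&f_{k-1}=f_k+t_k,\\
U:&v=r+s,&g=s+t_U,\\
V:&f_p=\sigma(g-s),&u=f_p+t_V,\\
W:&u=\sigma(v-r),&e_{p+1}=x_2(W)+t_W.
\end{array}
\]
They determine in turn $f_p=\sigma t_U$, then $u$, the other $f_j$, the $e_k$, then $s=\sigma u$, and finally $g,r,v$. No division occurs, and none would occur if constant terms were added, so the system has determinant $\pm1$. It remains to evaluate the phase
\[
\sum_{k=1}^pe_kt_k+f_pr-x_0(V)(u-f_p)-ut_W.
\]
Summation by parts gives $\sum e_kt_k=\sum_{j\leqslant p}f_j^2-f_pe_{p+1}$. For even $n$ we have $r=e_{p+1}-t_W$ and $x_0(V)=u$. For odd $n$ we have $r=e_{p+1}-t_W+u$ and $x_0(V)=-u-f_p$. In both cases the phase is $q$.
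\end{proof}

For real angles, the next identity appears in matrix form in \cite{BGP}. Since it is linear, it holds for complex angles as well, and this will give the critical point in Section \ref{sec:vol} without further computation. We write $dq_\gamma$ for the differential of $q$ at $\gamma$.

\begin{lemma}\label{lem:linear}
For every real or complex angle structure $\alpha$ on $X_n$, with $\gamma=\gamma(\alpha)$, we have $u(\gamma)=\mu(\alpha)$ and
\[
dq_\gamma+\sum_Tc_Tt_T=\mathcal W+\tfrac12\lambda(\alpha)\,u.
\]
\end{lemma}

\begin{proof}
The coordinates of $\gamma$ are $f_j(\gamma)=a_U-\pi+\sum_{k>j}(a_k-\pi)$, $\gamma_W=\pi-a_W$ and $u(\gamma)=\mu$. We compute the coefficients of the left side.

For $j<p$, the coefficient of $f_j$ is $2f_j(\gamma)+c_{j+1}-c_j$. It equals $-2\pi p$ for $j=0$ by \eqref{eq:E0}, and it grows by $2\pi$ at each step by \eqref{eq:Ek}. The other three coefficients are
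\[
\begin{array}{ll}
f_p:&(1+\sigma)(a_U-\pi)-(\pi-a_W)+\mu-c_p+\sigma c_U-c_V=-(2+\sigma)\pi,\\[2pt]
t_W:&\pi-a_U-\mu+c_W=\pi,\\[2pt]
u:&a_U-\pi-(\pi-a_W)-2\sigma\mu+c_V=\tfrac12\lambda-\pi.
\end{array}
\]
All three use $c_W-a_U=\mu$, which is \eqref{eq:Estar}. The first also uses \eqref{eq:Ep}.
\end{proof}

Consider the function
\[
F(y)=e^{2\pi iq(y)+\mathcal W(y)/\sqrt\hbar}\prod_T\Phi_\B(y_T)^{-\varepsilon(T)},
\]
which does not involve any angle. For $\alpha\in\mathcal A_{X_n}$, $t\in\R^{p+3}$ and $y=t+i\gamma(\alpha)/(2\pi\sqrt\hbar)$, expanding $q$ and applying Lemma \ref{lem:linear} gives
\begin{equation}\label{eq:shift}
e^{2\pi iq(t)}\prod_T\psi_T(t_T)=e^{-\frac{i}{2\pi\hbar}\left(q(\gamma)+\sum_Tc_T\gamma_T\right)}\;F(y)\;e^{\frac{u(y)\lambda(\alpha)}{2\sqrt\hbar}}.
\end{equation}
The first factor on the right is a constant of modulus $1$. For $\Im x=\mu(\alpha)/(2\pi\sqrt\hbar)$ we set
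\begin{equation}\label{eq:J}
J_{X_n}(\hbar,x)=\int_{u(y)=x,\ \Im y=\gamma(\alpha)/(2\pi\sqrt\hbar)}F(y)\,df_0\cdots df_p\,dy_W.
\end{equation}
By \eqref{eq:decay} and \eqref{eq:shift}, the integrand decays exponentially, locally uniformly in $\alpha$. The angle structures with a given value of $\mu$ form a convex set. Moving the contour along a segment in this set, we see by Cauchy's theorem that \eqref{eq:J} does not depend on $\alpha$. Thus $J_{X_n}(\hbar,\cdot)$ is well defined on a horizontal strip, which contains $\R$ because $\mu(\alpha^0)=0$.

\begin{proof}[Proof of Theorem \ref{thm:part}, part (1)]
Integrate \eqref{eq:shift} over $\R^{p+3}$, leaving the coordinate $u$ for last. By Lemma \ref{lem:kernel} this is the required formula. By Lemma \ref{lem:cusp} and Section \ref{sub:recognise}, $\mu$ and $\lambda$ are the holonomies of a suitably oriented meridian and of a preferred longitude.
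\end{proof}

\begin{remark}
The strip is open. Indeed, we can change $\mu$ and keep all weights fixed by adding a small number to $c_V,c_W$ and subtracting it from $a_V,b_W$ (apply \eqref{eq:relabel} for even $n$).

Rewriting $q$ and $\mathcal W$ in the variables $y_1,\dots,y_p,y_U,y_W$ and $x=y_V+\sigma y_U$ gives the matrix $Q_n$ and the vector $\mathcal W_n$ of \cite{BGP}. So \eqref{eq:J} is the function computed there.
\end{remark}

\section{Partition function for the H-triangulations}\label{sec:Y}

For $\alpha\in\mathcal S_{X_n}$ put
\[
I(\alpha)=\int_{u(t)=0}e^{2\pi iq(t)}\prod_{T\neq Z}\psi_T(t_T)\,df_0\cdots df_p\,dt_W.
\]
By \eqref{eq:decay}, $I$ is continuous on $\mathcal S_{X_n}$. By \eqref{eq:shift},
\begin{equation}\label{eq:I}
|I(\alpha)|=|J_{X_n}(\hbar,0)|\qquad\text{if }\alpha\in\mathcal A_{X_n}\text{ and }\mu(\alpha)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:part}, part (2)]
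The face $m$ belongs only to $Z$, so the contribution of $Z$ to the kernel is
\[
\int e^{2\pi imt_Z}\,\delta(s)\,\delta(s-s'+t_Z)\,dm=\delta(t_Z)\,\delta(s)\,\delta(s-s').
\]
The last factor restores the gluing of $X_n$, in which $s=\sigma u$. Hence $\mathcal K_{Y_n}=\delta(t_Z)\,\delta(u)\,e^{2\pi iq}$. The weight of $K$ is $a_Z$, and $\psi_Z(0)^{-1}=\Phi_\B\big(\frac{\pi-a_Z}{2\pi i\sqrt\hbar}\big)$. Therefore
\[
\Phi_\B\Big(\frac{\pi-\omega_{Y_n,\alpha}(K)}{2\pi i\sqrt\hbar}\Big)\mathcal Z_\hbar(Y_n,\alpha)=I(\alpha|_{X_n})\longrightarrow I(\tau|_{X_n})\qquad(\alpha\to\tau).
\]

At $\tau$ we have $a_Z=0$ and $b_Z+c_Z=\pi$. The two parts of the split cycle have total weight $4\pi$, of which $Z$ contributes $2\pi$. It follows that $\tau|_{X_n}$ is an angle structure. The weight of $\eta_d$ gives $c_U+c_W+b_U=\pi$, that is, $c_W=a_U$. So $\mu(\tau|_{X_n})=0$ by \eqref{eq:Estar}, and \eqref{eq:I} applies.
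\end{proof}

\section{Proving the volume conjecture}\label{sec:vol}

In this section $0<\B<1$, and all real angles are those of $\alpha^0$. By \eqref{eq:I}, we have to estimate $I(\alpha^0)$.

\subsection{The quantum dilogarithm as an average}

Let $\rho(\nu)=1/(4\cosh^2(\nu/2))$ be the logistic probability density. It has mean $0$ and finite variance, and $\int e^{-i\nu w}\rho(\nu)\,d\nu=\pi w/\sinh(\pi w)$ for $|\Im w|<1$. The following is Woronowicz's formula \cite{Wor,GK}, integrated by parts.

\begin{lemma}\label{lem:average}
For $|\Im y|<\pi$,
\[
\log\Phi_\B\Big(\frac{y}{2\pi\B}\Big)=\frac{-i}{2\pi\B^2}\int_\R L(y+\B^2\nu)\,\rho(\nu)\,d\nu.
\]
\end{lemma}

\begin{proof}
With $w=\B v$ in \eqref{eq:Phi}, the left side is
\[
\frac1{\B^2}\int_{\R+i}\frac{e^{-iyv/\pi}}{4v^2\sinh v}\cdot\frac{\B^2v}{\sinh(\B^2v)}\,dv.
\]
The last fraction equals $\int e^{-i\B^2\nu v/\pi}\rho(\nu)\,d\nu$. The resulting double integral converges absolutely, so we may integrate first in $v$, using \eqref{eq:L}.
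\end{proof}

For $\theta\in\R$ define
\[
S_T(\theta)=c_T\theta+i\varepsilon(T)L(\theta+i\gamma_T),\qquad A_T(\theta)=\exp\frac{c_T\theta+(\pi-a_T)L'(\theta+i\gamma_T)}{2\pi}.
\]
The function $A_T$ is continuous and never zero. It is bounded, because $0<c_T<\pi-a_T$.

\begin{lemma}\label{lem:uniform}
As $\B\to0$, uniformly in $\theta\in\R$,
\[
\psi_T\Big(\frac{\theta}{2\pi\B}\Big)=A_T(\theta)\,e^{S_T(\theta)/(2\pi\B^2)}\big(1+O(\B^2)\big).
\]
\end{lemma}

\begin{proof}
Put $y=\theta+i\gamma_T$. Since $1/\sqrt\hbar=(1+\B^2)/\B$, the argument of $\Phi_\B$ in $\psi_T$ is $(y+i\B^2\gamma_T)/(2\pi\B)$, and the exponential factor is $e^{c_T\theta(1+\B^2)/(2\pi\B^2)}$. For small $\B$ the points $y+\B^2(\nu+i\gamma_T)$ stay in a fixed closed substrip, on which $L''$ is bounded. By Taylor's formula,
\[
\int L\big(y+\B^2(\nu+i\gamma_T)\big)\rho(\nu)\,d\nu=L(y)+i\B^2\gamma_TL'(y)+O(\B^4),
\]
uniformly in $\theta$. Insert this in Lemma \ref{lem:average}, and use $-\varepsilon(T)\gamma_T=\pi-a_T$.
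\end{proof}

\subsection{The potential function}

On $\R^{p+3}$ put
\[
S(\theta)=iq(\theta)+\sum_TS_T(\theta_T),\qquad A(\theta)=\prod_TA_T(\theta_T).
\]
Let $\theta^0$ be the point with $\theta^0_T=\varepsilon(T)\log|z_T|$, where the $z_T$ are the shapes \eqref{eq:shapes}.

\begin{lemma}\label{lem:potential}
The Hessian of $\Re S$ is negative definite everywhere. Moreover
\[
u(\theta^0)=0,\qquad dS_{\theta^0}=0,\qquad\Re S(\theta^0)=-\Vol(S^3\setminus K_n).
\]
\end{lemma}

\begin{proof}
The form $q$ is real, so the Hessian of $\Re S$ is diagonal. Its entries are
\[
\Re S_T''(\theta_T)=-\frac{e^{-\theta_T}\sin a_T}{|1+e^{-\theta_T-i\gamma_T}|^2}<0.
\]
Write $\varepsilon=\varepsilon(T)$. By the definition of the complex angles $\hat\alpha$,
\[
i\theta^0=\gamma(\alpha^0)-\gamma(\hat\alpha),\qquad-e^{\theta^0_T+i\gamma_T}=z_T^{\varepsilon},\qquad\Log(1-z_T^\varepsilon)=-i\varepsilon\,\hat c_T.
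\]
Hence $S_T'(\theta_T^0)=c_T-\hat c_T$, and
\[
dS_{\theta^0}=\Big(dq_{\gamma(\alpha^0)}+\sum_Tc_Tt_T\Big)-\Big(dq_{\gamma(\hat\alpha)}+\sum_T\hat c_Tt_T\Big).
\]
By Lemma \ref{lem:linear} and \eqref{eq:complete}, both brackets equal $\mathcal W$. In the same way, $iu(\theta^0)=\mu(\alpha^0)-\mu(\hat\alpha)=0$.

Finally $\arg(1-z_T^\varepsilon)=-\varepsilon c_T$ and $\log|z_T^\varepsilon|=\theta_T^0$, so
\[
\Re S_T(\theta^0_T)=c_T\theta^0_T-\varepsilon\Im\Li(z_T^\varepsilon)=-\varepsilon D(z_T^\varepsilon)=-D(z_T).
\]
Summing over $T$ gives minus the volume.
\end{proof}

\subsection{Conclusion and comments}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Let $\Pi\subset\R^{p+3}$ be the hyperplane $u=0$, which contains $\theta^0$. In $I(\alpha^0)$ substitute $t=(\theta^0+\B\zeta)/(2\pi\B)$, with $\zeta\in\Pi$. By Lemma \ref{lem:uniform},
\[
(2\pi)^{p+2}e^{-\frac{S(\theta^0)}{2\pi\B^2}}I(\alpha^0)=\int_\Pi A(\theta^0+\B\zeta)\exp\Big(\frac{S(\theta^0+\B\zeta)-S(\theta^0)}{2\pi\B^2}\Big)\big(1+O(\B^2)\big)\,d\zeta,
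\]
where the error term is uniform in $\zeta$.

By Lemma \ref{lem:potential}, there is $\delta>0$ such that $\Re S(\theta^0+\zeta)-\Re S(\theta^0)\leqslant-\delta|\zeta|^2$ for $|\zeta|\leqslant1$. By concavity, the same difference is at most $-\delta|\zeta|$ for $|\zeta|\geqslant1$. Since $\B<1$ and $A$ is bounded, the integrand is dominated by a constant times $\exp\big(-\frac{\delta}{2\pi}\min(|\zeta|^2,|\zeta|)\big)$. So, as $\B\to0$, the integral tends to
\[
A(\theta^0)\int_\Pi\exp\Big(\frac{S''(\theta^0)(\zeta,\zeta)}{4\pi}\Big)\,d\zeta.
\]
This limit is not zero. Indeed, the real part of $S''(\theta^0)$ is negative definite, so its real and imaginary parts can be diagonalised in a common real basis of $\Pi$. The integral then becomes a product of one-dimensional Gaussian integrals, none of which vanishes.

Therefore $|J_{X_n}(\hbar,0)|=|I(\alpha^0)|$ is asymptotic to a positive constant times $e^{-\Vol(S^3\setminus K_n)/(2\pi\B^2)}$. Since $\B^{-2}=\hbar^{-1}-2-\B^2$, the theorem follows.
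\end{proof}

Theorems \ref{thm:trig}, \ref{thm:part} and \ref{thm:vol} together establish all of Conjecture \ref{conj:precise} for every hyperbolic twist knot. We end with two comments.
\begin{itemize}
\item The proof computes the volume. With $\xi$ as in Lemma \ref{lem:root},
\[
\Vol(S^3\setminus K_n)=3D(i\xi^{\sigma})+\sum_{k=1}^pD\big(P_{2k+2}(\xi)^2/\xi^2\big).
\]
For $n=2$ we have $\xi=e^{i\pi/6}$, and we recover the volume $3D(e^{2\pi i/3})=2D(e^{i\pi/3})$ of the figure-eight knot.
\item Lemma \ref{lem:uniform} concerns a single tetrahedron and holds for any positive angles. It controls the phase as well as the modulus, which is what excludes cancellation in the integral. It can be used unchanged for other triangulations.
\end{itemize}

\end{document}
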